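\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\cX{{\mathcal X}}
\def\cH{{\mathcal H}}
\def\eps{\varepsilon}
\def\1{{\mathbf 1}}
\def\HS{\mathrm{HS}}

\begin{document}
\title[Fermi acceleration with random switching]{Exponential Fermi acceleration is typical for randomly switched Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle on a closed manifold follows the geodesic flow of a metric $g_0$ for a random time, then that of a metric $g_1$, and so on, keeping its position and momentum at each switch. We prove that for an open and dense set of pairs of metrics, in every dimension, the energy of every moving particle grows exponentially with probability one. Neither flow is assumed to be ergodic, hyperbolic or integrable. If the randomness in the switching times decays at a small exponential rate, so that the driving can be asymptotically periodic, the acceleration persists for a set of initial conditions of density one. We obtain similar results for billiard tables of any smooth shape.

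We also prove the quantum counterpart. For the Schr\"odinger equation that switches between the two Laplacians, almost surely all positive Sobolev norms grow exponentially, simultaneously for all initial states outside a finite-dimensional subspace. Both results follow from one condition: the two geodesic flows have no common invariant probability measure on the cosphere bundle.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic question about a mechanical system with time-dependent parameters is how fast it absorbs energy. The question goes back to Fermi \cite{Fe49}; see \cite{D08} for a survey. For geodesic flows and billiards a bounded change of the parameters can multiply the energy by a bounded factor, so the fastest growth one can hope for is exponential. One would like to know whether this rate is exceptional, or whether it is \emph{typical}, in the sense that it occurs for generic systems and for most initial conditions.

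Individual accelerating orbits are well understood. In \cite{GT08} the authors construct orbits with exponentially growing energy for time-periodic metrics whose frozen geodesic flows have a chaotic hyperbolic set (see also \cite{C23}). The construction gives no lower bound on the measure of these orbits.

For typical orbits most of the evidence is heuristic or numerical. Exponential acceleration was found for particular non-ergodic billiards in \cite{STR10,GRT14}. It is conjectured in \cite{GRT14} that the mechanism is quite general, and it is argued in \cite{B14,PT15} that it is universal for systems with a mixed phase space. As \cite{GRT14} points out, the obstacle is that a generic system has no manageable decomposition into ergodic components. The rigorous results of \cite{Zh20,KZ23} concern special billiards whose frozen dynamics is explicit. Random forcing has mostly been studied for potentials, where the growth is polynomial (see \cite{SD15}).

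In this paper we prove that exponential acceleration is typical for metrics that switch at noisy times, however small the noise. To our knowledge this is the first such theorem for a generic class of systems, classical or quantum. The conjectures quoted above are about slow and exactly periodic driving, and we do not settle that case.

Let $M$ be a closed connected manifold of dimension $n\geq1$ with two smooth Riemannian metrics $g_0,g_1$. Let $\cX$ be the cotangent bundle of $M$ without its zero section, and let $m$ be the Liouville measure. For $\alpha\in\{0,1\}$ and $z=(x,p)\in\cX$ set $h_\alpha(z)=|p|_{g_\alpha}$. We write $|p|$ for $h_0(z)$ and $X_f$ for the Hamiltonian vector field of a function $f$. Let $\phi^\alpha_t$ be the flow of the kinetic energy $h_\alpha^2/2$, and let $\psi^\alpha_s$ be the flow of $h_\alpha$. Since $h_\alpha$ is conserved,
\begin{equation}\label{e:flows}
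\phi^\alpha_t(z)=\psi^\alpha_{t h_\alpha(z)}(z).
\end{equation}
The flow $\psi^\alpha$ commutes with the dilations $(x,p)\mapsto(x,rp)$, $r>0$. It therefore acts on the cosphere bundle $S=\cX/\RR_{>0}$, which is compact.

The holding times are
\begin{equation}\label{e:tau}
\tau_j=T_j+\eps_j\sigma_j,\qquad j\geq1.
\end{equation}
Here the $\sigma_j$ are i.i.d.\ positive random variables with a density and a finite mean. The numbers $T_j\geq0$ and $\eps_j>0$ are deterministic, and $T_j+\eps_j$ is bounded away from $0$ and $\infty$. With $T_j=0$ and $\sigma_j$ exponential, this includes switching by a two-state Markov chain. With $T_j=T$ and $\eps_j$ small, it includes periodic switching with a small error in the timing. Set $\alpha(j)=j \bmod 2$. The state after $j$ holding times is
\begin{equation}\label{e:process}
z_j=(x_j,p_j)=\phi^{\alpha(j)}_{\tau_j}(z_{j-1}),\qquad z_0=z.
\end{equation}
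By the law of large numbers, $\tau_1+\dots+\tau_j$ is almost surely comparable to $j$, and the energy is constant between switches. Exponential growth in $j$ is thus the same as exponential growth in time. Since $h_0$ and $h_1$ are comparable, we always have $|p_j|\leq C^j|p_0|$.

Some assumption is needed, since $p$ is conserved for two translation-invariant metrics on a torus. We use the following two conditions. Set $f_0=h_1$ and $f_{k+1}=X_{h_0}f_k$.
\begin{itemize}
\item[\textbf{(N)}] No Borel probability measure on $S$ is invariant under both $\psi^0$ and $\psi^1$.
\item[\textbf{(B)}] At every $z\in\cX$ the covectors $df_k(z)$, $k\geq0$, span $T_z^*\cX$.
\end{itemize}
On the circle, for example, \textbf{(N)} holds exactly when $g_1$ is not a constant multiple of $g_0$. In any dimension both conditions are generic.

\begin{theorem}\label{t:generic}
Condition \textbf{(B)} implies \textbf{(N)}, and it is open in the $C^\infty$ topology. For any metrics $g_0,g_1$, the set of $\varphi\in C^\infty(M)$ for which $(g_0,e^{\varphi}g_1)$ satisfies \textbf{(B)} is open and dense.
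\end{theorem}

In particular, $g_0$ may be flat or round, and $g_1$ may be arbitrarily close to $g_0$. Our main result is the following.

\begin{theorem}\label{t:classical}
Assume \textbf{(N)}. There exists $\kappa>0$, depending only on $g_0$ and $g_1$, with the following properties. Call an initial condition $z$ \emph{accelerated} if
\[
\liminf_{j\to\infty}\frac1j\log|p_j|\geq\kappa .
\]
\begin{itemize}
\item[(i)] If $\inf_j\eps_j>0$, then $m$-almost every $z$ is accelerated with probability one. If moreover \textbf{(B)} holds, then every $z\in\cX$ is accelerated with probability one.
\item[(ii)] If $\inf_j e^{\kappa j}\eps_j>0$, then with probability one the set $\mathcal N$ of initial conditions that are not accelerated satisfies
\[
m\big(\mathcal N\cap\{|p|\leq r\}\big)=O\big(r^{n/2}\log^2r\big),\qquad r\to\infty .
\]
\end{itemize}
\end{theorem}

The whole set $\{|p|\leq r\}$ has measure $cr^n$, so in (ii) the accelerated points have density one. Take $T_j=T$, $\eps_j=\eps e^{-\kappa j}$ and $\sigma_j$ uniform on $[0,1]$. Then (ii) produces protocols that are arbitrarily close to the periodic one, become periodic exponentially fast, and accelerate most orbits. The rate $\kappa$ does not deteriorate as $\eps\to0$.

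\subsection{Quantum switched systems}
Fix a smooth positive density on $M$, and use it to define $L^2(M)$. Let $L_0,L_1$ be formally self-adjoint second order differential operators with smooth coefficients and principal symbols $h_0^2,h_1^2$. The lower order terms are arbitrary. This covers the two Laplace--Beltrami operators acting on half-densities, with or without electric and magnetic potentials. The switched Schr\"odinger equation has the propagator
\[
U_j=e^{-i\tau_jL_{\alpha(j)}}\cdots e^{-i\tau_1L_{\alpha(1)}} .
\]

The known lower bounds for randomly forced Schr\"odinger equations concern potentials. They give unboundedness without a rate \cite{N09}, or polynomial growth on tori \cite{Bo99,EKS03,HSS26}. In \cite{Tu16} it is argued, within an adiabatic approximation, that exponential growth should be generic for a class of periodic protocols that create and destroy a symmetry.

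Let $\cH_b\subset L^2(M)$ be the closed span of all finite-dimensional subspaces of $C^\infty(M)$ that are invariant under both $L_0$ and $L_1$.

\begin{theorem}\label{t:quantum}
Assume \textbf{(N)} and $\inf_j\eps_j>0$. Then $\cH_b$ is finite-dimensional. There exist $\lambda>0$ and a random variable $K$ with $\EE K^2<\infty$ such that, almost surely,
\begin{equation}\label{e:mix}
\|U_ju\|_{H^{-s}}\leq Ke^{-\lambda sj}\|u\|_{H^s}
\end{equation}
for all $j\geq1$, all $0<s\leq n$ and all $u\in H^s\cap\cH_b^\perp$. In particular, almost surely, for all $s>0$ and all $u\in H^s\setminus\cH_b$,
\begin{equation}\label{e:growth}
\liminf_{j\to\infty}\frac1j\log\|U_ju\|_{H^s}\geq\lambda s .
\end{equation}
\end{theorem}

Solutions that start in $\cH_b$ stay there, so they are bounded. Also $\|U_j\|_{H^s\to H^s}\leq C_s^j$ by elliptic regularity, so no faster growth is possible. Generically $\cH_b$ is as small as it can be.

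\begin{proposition}\label{p:trivial}
For a metric $g$ set $L_g=-\dv\nabla_g$, the divergence being taken with respect to the fixed density. For any $g_0,g_1$ and for a residual set of $\varphi\in C^\infty(M)$, the space $\cH_b$ of the pair $(L_{g_0},L_{e^\varphi g_1})$ consists of the constants.
\end{proposition}

For a generic pair of these operators, then, almost surely every non-constant solution of finite energy gains energy exponentially fast.

\subsection{Generalization to billiards}
Suppose now that $M$ is compact with smooth boundary and $n\geq2$, and that $g_0,g_1$ are smooth up to the boundary. Let $\phi^\alpha$ and $\psi^\alpha$ be the billiard flows, with elastic reflection for the metric $g_\alpha$. They are defined almost everywhere and preserve $m$ (see \cite[Chapter 6]{CFS82}).

\begin{theorem}\label{t:billiard}
Assume that the $df_k$ span at every point over the interior of $M$, and that the metrics induced on $\partial M$ satisfy \textbf{(N)}. Then part (ii) of Theorem \ref{t:classical} holds, and so does the almost everywhere statement in part (i). For any $g_0,g_1$, these assumptions hold for $(g_0,e^\varphi g_1)$ for all $\varphi$ in an open and dense subset of $C^\infty(M)$.
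\end{theorem}

This applies to every smooth Euclidean billiard table in which a generic refractive index is turned on and off.

The underlying mechanism is due to Furstenberg \cite{Fu63}, who proved that random matrix products grow exponentially when there is no invariant measure on projective space, by means of a spectral gap in $L^2$. We use it with $\cX$ in place of the vector space and $S$ in place of projective space. The new difficulty is that a holding time of order one is a very long time for a fast particle, and we know nothing about the long time behaviour of either flow. We get around this with the spectral theorem. A function that survives the averaging over $\tau_j$ has small frequency for the flow, so it is also almost invariant for \emph{short} times. For the same reason the quantum proof needs Egorov's theorem only for fixed times.

In Section \ref{s:gap} we prove Theorem \ref{t:generic} and the classical and quantum spectral gaps. Section \ref{s:classical} contains the proofs of Theorems \ref{t:classical} and \ref{t:billiard}, and Section \ref{s:quantum} those of Theorem \ref{t:quantum} and Proposition \ref{p:trivial}. Section \ref{s:future} lists some problems that remain open.

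\section{Results on invariant measures and spectral gaps}\label{s:gap}

We identify functions on $S$ with functions on $\cX$ that are homogeneous of degree zero in $p$. Each $f_k$ is homogeneous of degree one, so $X_{f_k}$ commutes with the dilations and acts on such functions. Since $\psi^0$ is symplectic,
\begin{equation}\label{e:bracket}
X_{f_{k+1}}=[X_{h_0},X_{f_k}].
\end{equation}

\subsection{Proof of Theorem \ref{t:generic}}

\begin{lemma}\label{l:obstruction}
Let $O\subset S$ be an open set over which the $df_k$ span. Let $\nu$ be a finite Borel measure on $S$ such that $\int X_{h_\alpha}b\,d\nu=0$ for $\alpha=0,1$ and all $b\in C_c^\infty(O)$. Then $\nu(O)=0$.
\end{lemma}

\begin{proof}
The vector fields $Y$ on $S$ with $\int Yb\,d\nu=0$ for all $b\in C_c^\infty(O)$ form a Lie algebra, because $[Y,Y']b=Y(Y'b)-Y'(Yb)$. By \eqref{e:bracket} it contains every $X_{f_k}$.

Let $\mathcal E=p\cdot\partial_p$ be the generator of the dilations. Each point of $O$ has a neighbourhood $O'\subset O$ over which some $2n$ of the $X_{f_k}$ form a basis of $T\cX$. In this basis write $\mathcal E=\sum_k a_kX_{f_k}$. The $a_k$ are smooth, and they are homogeneous of degree zero since all the fields involved are invariant under dilations. Hamiltonian fields preserve $m$, while $\mathcal E$ has divergence $n$. Hence $\sum_kX_{f_k}a_k=n$. For $\chi\in C_c^\infty(O')$ we have $\mathcal E\chi=0$, and so
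\[
\sum_kX_{f_k}(\chi a_k)=\mathcal E\chi+n\chi=n\chi .
\]
Integrating against $\nu$ gives $\int\chi\,d\nu=0$. Thus $\nu(O')=0$.
\end{proof}

For $a\in C^\infty(M)$ set $f_k^a=X_{h_0}^k(ah_1)$. This is linear in $a$. If $a>0$, these are the functions $f_k$ of the pair $(g_0,a^{-2}g_1)$.

\begin{lemma}\label{l:onto}
For every $z\in\cX$ and $N\geq1$, the linear map
\[
a\longmapsto\big(df^a_2(z),df^a_4(z),\dots,df^a_{2N}(z)\big)
\]
sends $C^\infty(M)$ onto $(T_z^*\cX)^N$.
\end{lemma}

\begin{proof}
Take coordinates on $M$ in which $z=(0,p_*)$, and let $v=\partial_ph_0$. By induction on $k$,
\[
f^a_k(x,p)=h_1(x,p)\,\partial^ka(x)[v,\dots,v]+\sum_{|\mu|<k}c_\mu(x,p)\,\partial^\mu a(x),
\]
with smooth coefficients $c_\mu$ that do not depend on $a$. If the derivatives of $a$ of order less than $k$ vanish at $0$, then $df^a_l(z)=0$ for $l\leq k-2$. It is therefore enough to show, for $k\geq2$, that such functions $a$ give all values of $df^a_k(z)$.

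Let $a=P+Q$ near $0$, where $P$ and $Q$ are homogeneous polynomials of degrees $k$ and $k+1$. Since $v=g_0^{-1}p/h_0$, on the fibre $x=0$ we have
\[
f^a_k(0,p)=k!\,h_1h_0^{-k}\,\tilde P(p),\qquad \tilde P(p)=P(g_0^{-1}p).
\]
The differential of a homogeneous polynomial of positive degree at a non-zero point can be prescribed freely. By Euler's identity $\tilde P(p_*)$ is a linear function of $d\tilde P(p_*)$, and hence so is $\partial_pf_k^a(z)$. This linear map between $n$-dimensional spaces is injective. Indeed, if $\partial_pf^a_k(z)=0$ then $f^a_k(z)=0$ by Euler's identity, so $\tilde P(p_*)=0$, and then $d\tilde P(p_*)=0$. We can therefore prescribe $\partial_pf^a_k(z)$ by choosing $P$. The polynomial $Q$ does not affect it, and adds $k!\,h_1(z)\,dQ(v(z))$ to $\partial_xf^a_k(z)$. This covector is arbitrary as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Lemma \ref{l:obstruction} with $O=S$ shows that \textbf{(B)} implies \textbf{(N)}. By homogeneity, it suffices to check \textbf{(B)} on the compact set $\Sigma=\{h_0=1\}$. If it holds there, finitely many of the $df_k$ already span. So \textbf{(B)} is open.

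For density, after replacing $g_1$ by $e^\varphi g_1$, it is enough to find arbitrarily small $b$ such that $(g_0,(1+b)^{-2}g_1)$ satisfies \textbf{(B)}. Let $N=4n$. By compactness there is a finite-dimensional subspace $A\subset C^\infty(M)$ on which the map of Lemma \ref{l:onto} is onto for every $z\in\Sigma$. Then
\[
(b,z)\longmapsto\big(df_{2l}^{1+b}(z)\big)_{1\leq l\leq N}
\]
is a submersion from $A\times\Sigma$ to the bundle of $N$-tuples of covectors over $\Sigma$. The tuples that do not span form a finite union of submanifolds of codimension at least $N-2n+1=2n+1$. As $\dim\Sigma=2n-1$, their preimage is a finite union of submanifolds of dimension less than $\dim A$. Its projection to $A$ has measure zero, and any small $b$ outside this projection will do.
\end{proof}

\subsection{The classical gap}
In this subsection and in Section \ref{s:classical}, $\|\cdot\|$ is the norm of $L^2(\cX,m)$. Define the self-adjoint operator $D_\alpha$ by $e^{isD_\alpha}f=f\circ\psi^\alpha_{-s}$.

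\begin{proposition}\label{p:gap}
Assume \textbf{(N)}. There exists $\delta>0$ such that the spectral projections $\Pi_\alpha=\1_{\{|D_\alpha|\geq\delta\}}$ satisfy
\[
\delta\|f\|^2\leq\|\Pi_0f\|^2+\|\Pi_1f\|^2,\qquad f\in L^2(\cX,m).
\]
\end{proposition}

\begin{proof}
Suppose that this fails for every $\delta=1/k$, and let $F_k$ be a unit vector for which it fails. By the spectral theorem,
\[
\|F_k\circ\psi^\alpha_{-s}-F_k\|\leq|s|/k+2k^{-1/2},\qquad\alpha=0,1 .
\]
Let $\nu_k$ be the image in $S$ of the probability measure $|F_k|^2m$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:TV}
\|(\psi^\alpha_s)_*\nu_k-\nu_k\|_{\mathrm{TV}}\leq2|s|/k+4k^{-1/2}.
\end{equation}
Since $S$ is compact, a subsequence converges weakly to a probability measure $\nu$. It is invariant under both flows, which contradicts \textbf{(N)}.
\end{proof}

\subsection{The quantum gap}
Adding a constant to $L_\alpha$ changes $U_j$ only by a phase, so we may assume $L_\alpha\geq1$. Set $\Lambda_\alpha=L_\alpha^{1/2}$ and $W_\alpha(s)=e^{is\Lambda_\alpha}$. We use three standard facts. All pseudodifferential operators are classical.
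\begin{itemize}
\item[(a)] $\Lambda_\alpha$ is pseudodifferential of order one, with principal symbol $h_\alpha$ \cite{Se67}.
\item[(b)] Let $\mathcal A$ be the norm closure of the pseudodifferential operators of order zero on $L^2(M)$. It contains the compact operators, and the principal symbol induces a $*$-isomorphism from the quotient onto $C(S)$ \cite{Se65}.
\item[(c)] (Egorov's theorem.) If $B$ is pseudodifferential of order zero with principal symbol $b$, then so is $W_\alpha(s)BW_\alpha(-s)$, with principal symbol $b\circ\psi^\alpha_s$ \cite[Chapter VIII]{Ta81}.
\end{itemize}

A \emph{state} is a positive linear functional $\omega$ on the bounded operators on $L^2(M)$ with $\omega(\mathrm{Id})=1$. We call it \emph{invariant} if $\omega(W_\alpha(s)BW_\alpha(-s))=\omega(B)$ for all $B$, $s$ and $\alpha$. The link between invariant states and invariant measures is familiar from quantum ergodicity \cite{Ze96}. The passage from almost invariant Hilbert--Schmidt operators to invariant states, used below, comes from the theory of amenable representations \cite{Be90}.

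\begin{lemma}\label{l:state}
Assume \textbf{(N)}. Then no invariant state vanishes on all compact operators.
\end{lemma}

\begin{proof}
By (b), such a state defines a state on $C(S)$, that is, a probability measure on $S$. By (a) and (c), this measure is invariant under $\psi^0$ and $\psi^1$.
\end{proof}

Let $P$ be the orthogonal projection onto $\cH_b^\perp$. It commutes with all bounded functions of $L_0$ and of $L_1$. Write a Hilbert--Schmidt operator $A$ as a matrix $(A_{ab})$ in an orthonormal eigenbasis of $L_\alpha$, with eigenvalues $\mu_a$. Let $\mathsf\Pi_\alpha^{\delta}A$ be obtained by keeping the entries with $|\mu_a-\mu_b|\geq\delta$ and replacing the others by zero.

\begin{proposition}\label{p:qgap}
Assume \textbf{(N)}. Then $\dim\cH_b<\infty$, and there exists $\delta'>0$ such that every Hilbert--Schmidt operator $A$ with $A=PAP$ satisfies
\[
\delta'\|A\|_\HS^2\leq\|\mathsf\Pi^{\delta'}_0A\|_\HS^2+\|\mathsf\Pi^{\delta'}_1A\|_\HS^2 .
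\]
\end{proposition}

\begin{proof}
Suppose that $\cH_b$ is infinite-dimensional. Then there is a strictly increasing sequence of finite-dimensional subspaces of $C^\infty(M)$ that are invariant under $L_0$ and $L_1$. As these operators are symmetric, the successive orthogonal differences are invariant too. Let $P_k$ be the projections onto them. The states $\omega_k(B)=\Tr(P_kB)/\Tr P_k$ are invariant, and $|\omega_k(B)|\leq\|BP_k\|\to0$ when $B$ is compact. A weak-$*$ cluster point of $(\omega_k)$ contradicts Lemma \ref{l:state}.

Suppose next that the inequality fails for every $\delta'=1/k$, for some $A_k=PA_kP$ with $\|A_k\|_\HS=1$. The eigenvalues are at least $1$, so $|\sqrt{\mu_a}-\sqrt{\mu_b}|\leq|\mu_a-\mu_b|$. It follows that
\[
\|W_\alpha(s)A_kW_\alpha(-s)-A_k\|_\HS\leq|s|/k+2k^{-1/2},\qquad\alpha=0,1 .
\]
Hence $W_\alpha(s)A_kA_k^*W_\alpha(-s)-A_kA_k^*$ tends to zero in trace norm. Any weak-$*$ cluster point $\omega$ of the states $B\mapsto\Tr(A_kA_k^*B)$ is therefore invariant, and it satisfies $\omega(B)=\omega(PBP)$.

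On compact operators, $\omega(B)=\Tr(\varrho B)$ for a positive trace class operator $\varrho$. This operator commutes with all the $W_\alpha(s)$, and $\varrho=P\varrho P$. By Lemma \ref{l:state}, $\varrho\neq0$. Let $E\subset\cH_b^\perp$ be the eigenspace of a positive eigenvalue of $\varrho$. It is finite-dimensional and invariant under both groups $W_\alpha$. For each $\alpha$ it is thus spanned by eigenfunctions of $L_\alpha$, which are smooth. So $E\subset\cH_b$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:classical}}\label{s:classical}

Let $\zeta(\xi)=\EE e^{i\xi\sigma_1}$, and for $a>0$ set
\begin{equation}\label{e:beta}
\beta(a)=\inf_{|\xi|\geq a}\big(1-|\zeta(\xi)|^2\big).
\end{equation}
Since $\sigma_1$ has a density, $|\zeta(\xi)|<1$ for $\xi\neq0$, and $\zeta$ tends to zero at infinity. So $\beta$ is positive and non-decreasing, and there is $a_0$ with $\beta(a_0)\geq1/2$.

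If $z_{j-1}$ has density $\rho$ and is independent of $\tau_j$, then $z_j$ has density
\[
Q_j\rho=\EE\big[\rho\circ\phi^{\alpha(j)}_{-\tau_j}\big].
\]
The operator $Q_j$ is a contraction on $L^2$ and on $L^\infty$. Identify $\cX$ with $(0,\infty)\times\{h_\alpha=1\}$ by means of the dilations. Then $m$ is a product measure, $h_\alpha$ is the first coordinate, and $\psi^\alpha$ acts on the second one only. Hence $D_\alpha$ and multiplication by $h_\alpha$ are commuting self-adjoint operators. By \eqref{e:flows}, $f\circ\phi^\alpha_{-t}=e^{ith_\alpha D_\alpha}f$, so that
\[
Q_j=e^{iT_jh_\alpha D_\alpha}\,\zeta(\eps_jh_\alpha D_\alpha),\qquad\alpha=\alpha(j).
\]
Let $\delta$ and $\Pi_\alpha$ be as in Proposition \ref{p:gap}, and set $E_{\alpha,r}=\Pi_\alpha\1_{\{h_\alpha\geq r\}}$ for $r>0$. On the range of this projection, $|h_\alpha D_\alpha|\geq r\delta$. The joint spectral theorem gives, for $\alpha=\alpha(j)$ and $f\in L^2$,
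\begin{equation}\label{e:loss}
\|E_{\alpha,r}Q_jf\|^2\leq\|E_{\alpha,r}f\|^2\leq\frac{\|f\|^2-\|Q_jf\|^2}{\beta(\eps_jr\delta)} .
\end{equation}
Set $h=\min(h_0,h_1)$, and note that $m\{h<r\}\leq Cr^n$. Finally, define
\[
\gamma=\tfrac14\log(1+\delta/4),\qquad\kappa=\gamma/n .
\]

The first lemma shows that a particle with a well spread distribution is likely to be accelerated.

\begin{lemma}\label{l:escape}
Let $J\geq0$ and $R>0$ satisfy $\eps_{J+l}\,Re^{\kappa(l-1)}\delta\geq a_0$ for all $l\geq1$. Suppose that $z_J$ has a density $\rho\in L^2$ and is independent of $(\sigma_j)_{j>J}$. Then
\[
\PP\big(h(z_{J+l})<Re^{\kappa l}\text{ for some }l\geq0\big)\leq CR^{n/2}\|\rho\|,
\]
where $C$ depends only on $g_0$ and $g_1$.
\end{lemma}

\begin{proof}
Let $G_l=\{h\geq Re^{\kappa l}\}$. Define $\rho_0=\1_{G_0}\rho$ and, for $l\geq1$,
\[
\rho'_l=Q_{J+l}\rho_{l-1},\qquad\rho_l=\1_{G_l}\rho'_l .
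\]
Then $\rho_l$ is the density of $z_{J+l}$ on the event that $z_{J+k}\in G_k$ for all $k\leq l$.

Fix $l\geq1$ and let $\alpha=\alpha(J+l)$. The function $\rho_{l-1}$ vanishes where $h_\alpha<Re^{\kappa(l-1)}$. So does $\rho_l'$, because $\phi^\alpha$ conserves $h_\alpha$. Applying \eqref{e:loss} at the steps $J+l$ and $J+l+1$, we obtain
\[
\|\Pi_\alpha\rho'_l\|^2\leq2\big(\|\rho_{l-1}\|^2-\|\rho'_l\|^2\big),\qquad
\|\Pi_{1-\alpha}\rho_l\|^2\leq2\big(\|\rho_l\|^2-\|\rho_{l+1}\|^2\big).
\]
Also $\|\rho'_l-\rho_l\|^2=\|\rho'_l\|^2-\|\rho_l\|^2$. Proposition \ref{p:gap} now yields
\begin{align*}
\delta\|\rho_{l+1}\|^2\leq\delta\|\rho_l\|^2
&\leq2\|\Pi_\alpha\rho'_l\|^2+2\|\rho'_l-\rho_l\|^2+\|\Pi_{1-\alpha}\rho_l\|^2\\
&\leq4\big(\|\rho_{l-1}\|^2-\|\rho_{l+1}\|^2\big).
\end{align*}
That is, $\|\rho_{l+1}\|\leq e^{-2\gamma}\|\rho_{l-1}\|$. Consequently $\|\rho_l\|\leq e^{-\gamma(l-1)}\|\rho\|$ for all $l\geq0$.

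The probability that $l\geq1$ is the first index with $z_{J+l}\notin G_l$ is
\[
\int_{\cX\setminus G_l}\rho'_l\,dm\leq\|\rho_{l-1}\|\,m(\cX\setminus G_l)^{1/2}\leq CR^{n/2}e^{-\gamma l/2}\|\rho\| .
\]
The same bound holds for $l=0$. Summing over $l$ completes the proof.
\end{proof}

At low energy the flows are slow, and $Q_j$ is not a uniform contraction. The next lemma shows that the distribution still spreads out.

\begin{lemma}\label{l:spread}
Assume $\eps:=\inf_j\eps_j>0$. Let $J_0\geq0$, let $\rho$ be a bounded probability density, and set $\rho^{(j)}=Q_j\cdots Q_{J_0+1}\rho$. Then $\|\rho^{(j)}\|\to0$.
\end{lemma}

\begin{proof}
The norms $\|\rho^{(j)}\|$ are finite and non-increasing, so $\|\rho^{(j-1)}\|^2-\|\rho^{(j)}\|^2\to0$. Fix $r>0$. Apply \eqref{e:loss} at step $j$ to $\rho^{(j-1)}$, and at step $j+1$ to $\rho^{(j)}$. Since $\beta(\eps_jr\delta)\geq\beta(\eps r\delta)>0$, we find that $\|E_{\alpha,r}\rho^{(j)}\|\to0$ for both values of $\alpha$. On the other hand,
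\[
\|\1_{\{h_\alpha<r\}}\rho^{(j)}\|^2\leq C\|\rho\|_\infty^2r^n .
\]
By Proposition \ref{p:gap}, $\delta\lim_j\|\rho^{(j)}\|^2\leq2C\|\rho\|_\infty^2r^n$. Now let $r\to0$.
\end{proof}

The last lemma is in the spirit of the bracket criteria of \cite{BH12,BLMZ15}. We give a direct proof because the holding times may be bounded away from zero.

\begin{lemma}\label{l:ac}
Assume \textbf{(B)}. For every initial condition $z\in\cX$, the law of $z_{4n-1}$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $s_j=\tau_jh_{\alpha(j)}(z_{j-1})$. Given $s_1,\dots,s_{j-1}$, the variable $s_j$ has a density. So $(s_1,\dots,s_j)$ has an absolutely continuous law. By \eqref{e:flows},
\[
z_j=\Psi_j(s_1,\dots,s_j):=\psi^{\alpha(j)}_{s_j}\circ\cdots\circ\psi^{\alpha(1)}_{s_1}(z).
\]
We claim that the differential of $\Psi_{2l+1}$ has rank at least $\min(l+1,2n)$ almost everywhere. For $l=2n-1$ this says that $\Psi_{4n-1}$ is a submersion almost everywhere, which proves the lemma.

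The claim holds for $l=0$, as $X_{h_1}$ does not vanish. Fix $s_1,\dots,s_{2l+1}$. Let $y$ be the value of $\Psi_{2l+1}$ at this point, and let $V\subset T_y\cX$ be the image of its differential. Put $s=s_{2l+2}$ and $s'=s_{2l+3}$. The image of the differential of $\Psi_{2l+3}$ contains the image of $V+\RR w(s)$ under the differential of $\psi^1_{s'}\circ\psi^0_s$, where
\[
w(s)=\big((\psi^0_s)^*X_{h_1}\big)(y).
\]
By \eqref{e:bracket}, the $k$-th derivative of $w$ is $((\psi^0_s)^*X_{f_k})(y)$. By \textbf{(B)}, these derivatives span $T_y\cX$ for every $s$. Suppose that $V\neq T_y\cX$, and let $\ell\neq0$ be a linear form that vanishes on $V$. Then $\ell(w(s))$ has no zero of infinite order, so its zeros are isolated. Hence $w(s)\notin V$ for almost every $s$. The claim follows by induction and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classical}]
Outside the event estimated in Lemma \ref{l:escape}, the orbit is accelerated.

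We start with (i). Let $\eps=\inf_j\eps_j$ and $R=a_0/(\eps\delta)$, so that Lemma \ref{l:escape} applies for every $J$. Let $q_{J_0}(z)$ be the probability that the process started from $z$ at step $J_0$ is not accelerated. For any bounded probability density $\rho$ and any $J>J_0$,
\[
\int q_{J_0}\,\rho\,dm\leq CR^{n/2}\|Q_J\cdots Q_{J_0+1}\rho\| .
\]
By Lemma \ref{l:spread} the right side tends to zero as $J\to\infty$. Thus $q_{J_0}=0$ almost everywhere, for every $J_0$. The case $J_0=0$ is the first assertion. Under \textbf{(B)}, the Markov property and Lemma \ref{l:ac} give $q_0(z)=\EE\,q_{4n-1}(z_{4n-1})=0$ for every $z$.

For (ii), the assumption on $\eps_j$ allows us to choose $R$ so that Lemma \ref{l:escape} applies with $J=0$. Let $B_r=\{|p|\leq r\}$, and take $\rho=\1_{B_r}/m(B_r)$. By Fubini's theorem,
\[
\EE\,m(\mathcal N\cap B_r)\leq CR^{n/2}m(B_r)^{1/2}\leq C'r^{n/2}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $m(\mathcal N\cap B_{2^k})\leq k^22^{kn/2}$ for all large $k$. This proves (ii).
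\end{proof}

\begin{proof}[Proof of Theorem \ref{t:billiard}]
The billiard flows preserve $m$ and $h_\alpha$ and satisfy \eqref{e:flows}, and $\psi^\alpha$ commutes with the dilations. Apart from Lemma \ref{l:ac}, which we do not need here, the argument above used only these properties and Proposition \ref{p:gap}. So it suffices to prove that proposition.

Suppose that it fails. As in its proof, we get absolutely continuous probability measures $\nu_k$ that satisfy \eqref{e:TV}, and a weak limit $\nu$ on the compact manifold with boundary $S$. Call $b\in C^\infty(S)$ \emph{$\alpha$-admissible} if its boundary values are invariant under the $g_\alpha$-reflection. For such $b$,
\[
b\circ\psi^\alpha_1-b=\int_0^1(X_{h_\alpha}b)\circ\psi^\alpha_s\,ds\qquad\text{almost everywhere.}
\]
Integrating against $\nu_k$ and using \eqref{e:TV}, we get in the limit
\begin{equation}\label{e:adm}
\int X_{h_\alpha}b\,d\nu=0 .
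\end{equation}
Functions supported over the interior are admissible. By Lemma \ref{l:obstruction}, $\nu$ is therefore concentrated over $\partial M$.

Fix $\alpha$. Take normal coordinates $(y,x')$ for $g_\alpha$ near the boundary, with dual variables $(\eta,\xi')$. Then $\partial M=\{y=0\}$, the function $h_\alpha^2-\eta^2$ depends only on $(y,x',\xi')$, and the reflection is $\eta\mapsto-\eta$. Let $\chi(y)$ be a cutoff equal to $1$ near $0$. The function $b=\chi(y)\,y\eta/h_\alpha$ is admissible, and $X_{h_\alpha}b=\eta^2/h_\alpha^2$ when $y=0$. By \eqref{e:adm}, $\nu$ is concentrated on $\{y=\eta=0\}$.

On this set $\xi'$ is the restriction of $p$ to $T\partial M$, and it is non-zero. Let $\nu'$ be the image of $\nu$ in the cosphere bundle of $\partial M$ under this restriction. It does not depend on $\alpha$. Given a smooth function $\theta$ on that bundle, choose $\tilde\theta\in C^\infty(T^*\partial M)$ that agrees with $\theta$ outside a small neighbourhood of the zero section. The function $b=\chi(y)\,\tilde\theta(x',\xi'/h_\alpha)$ is admissible. At $y=\eta=0$, Hamilton's equations for $(x',\xi')$ are those of the metric induced on $\partial M$. So $X_{h_\alpha}b$ is there the derivative of $\theta$ along the geodesic flow of that metric. By \eqref{e:adm}, $\nu'$ is invariant under this flow. This holds for $\alpha=0$ and $\alpha=1$, which contradicts \textbf{(N)} on $\partial M$.

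For the last assertion, extend the metrics to a closed manifold containing $M$. By Theorem \ref{t:generic}, the set of $\varphi\in C^\infty(M)$ for which the $df_k$ span over all of $M$ is dense, and it is open by compactness. Apply Theorem \ref{t:generic} also to each component of $\partial M$. Since the restriction $C^\infty(M)\to C^\infty(\partial M)$ is continuous and open, the boundary condition holds on an open and dense set too.
\end{proof}

\section{Proof of Theorem \ref{t:quantum}}\label{s:quantum}

Following \cite{P85,EKS03}, we average the evolution on the space of Hilbert--Schmidt operators. Set
\[
\mathsf Q_jA=\EE\big[e^{-i\tau_jL_\alpha}Ae^{i\tau_jL_\alpha}\big],\qquad\alpha=\alpha(j).
\]
This map preserves the condition $A=PAP$. By independence, $\EE[U_jAU_j^*]=\mathsf Q_j\cdots\mathsf Q_1A$. We use the Sobolev norms $\|u\|_{H^s}=\|\Lambda_0^su\|_{L^2}$.

\begin{proof}[Proof of Theorem \ref{t:quantum}]
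By Proposition \ref{p:qgap}, $\cH_b$ is finite-dimensional. Let $\delta'$ be as in that proposition, and write $\mathsf\Pi_\alpha=\mathsf\Pi_\alpha^{\delta'}$. Set $\beta_*=\beta(\delta'\inf_j\eps_j)>0$, with $\beta$ as in \eqref{e:beta}.

In an eigenbasis of $L_\alpha$, where $\alpha=\alpha(j)$, the map $\mathsf Q_j$ multiplies the entry $A_{ab}$ by a number of modulus $|\zeta(\eps_j(\mu_a-\mu_b))|$. Let $A=PAP$, $A'=\mathsf Q_jA$ and $A''=\mathsf Q_{j+1}A'$. Then
\[
\beta_*\|\mathsf\Pi_\alpha A'\|_\HS^2\leq\|A\|_\HS^2-\|A'\|_\HS^2,\qquad
\beta_*\|\mathsf\Pi_{1-\alpha}A'\|_\HS^2\leq\|A'\|_\HS^2-\|A''\|_\HS^2 .
\]
Add these inequalities, apply Proposition \ref{p:qgap} to $A'$, and use $\|A''\|_\HS\leq\|A'\|_\HS$. This gives $(1+\beta_*\delta')\|A''\|_\HS^2\leq\|A\|_\HS^2$. Hence there are $C,\lambda>0$ such that
\[
\|\mathsf Q_j\cdots\mathsf Q_1A\|_\HS\leq Ce^{-3\lambda nj}\|A\|_\HS\qquad\text{whenever }A=PAP .
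\]

By Weyl's law the $k$-th eigenvalue of $\Lambda_0$ is comparable to $k^{1/n}$, so $\Lambda_0^{-2n}$ is Hilbert--Schmidt. Let $B_j=\Lambda_0^{-n}U_jP\Lambda_0^{-n}$. Then
\[
\EE\|B_j\|_\HS^2=\Tr\Big(\Lambda_0^{-2n}\,\mathsf Q_j\cdots\mathsf Q_1\big(P\Lambda_0^{-2n}P\big)\Big)\leq Ce^{-3\lambda nj}\|\Lambda_0^{-2n}\|_\HS^2 .
\]
It follows that
\[
K^2=1+\sum_{j\geq1}e^{2\lambda nj}\|B_j\|_\HS^2
\]
has finite mean. The norm of $U_jP$ from $H^n$ to $H^{-n}$ is at most $\|B_j\|_\HS\leq Ke^{-\lambda nj}$, and its norm on $L^2$ is at most $1$. Interpolating, and using $K\geq1$, we obtain \eqref{e:mix}.

Now let $0<s\leq n$ and $u\in H^s\setminus\cH_b$, so that $v=Pu\neq0$. Since $P$ commutes with $U_j$ and with $\Lambda_0$,
\[
\|U_ju\|_{H^s}\geq\|U_jv\|_{H^s}\geq\frac{\|U_jv\|_{L^2}^2}{\|U_jv\|_{H^{-s}}}\geq\frac{e^{\lambda sj}\,\|v\|^2_{L^2}}{K\|v\|_{H^s}} .
\]
This proves \eqref{e:growth} for $s\leq n$. For $s>n$ it follows from the case $s=n$ and the inequality $\|w\|_{H^n}\leq\|w\|_{H^s}^{n/s}\|w\|_{L^2}^{1-n/s}$.
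\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trivial}]
For real $c\in C^\infty(M)$ write $L^cu=-\dv(c\nabla_{g_1}u)$, so that $L_{e^\varphi g_1}=L^c$ with $c=e^{-\varphi}$. For $d\geq1$, let $F_d$ be the real span of the first $d$ non-constant elements of a real orthonormal eigenbasis of $L_{g_0}$. Let $Z_d$ be the set of $c>0$ such that $L^cu\in F_d$ for some unit vector $u\in F_d$. It is closed, by compactness of the unit sphere of $F_d$.

Suppose that $\cH_b$ contains a non-constant function. The constants are invariant under both operators, so there is a non-zero finite-dimensional common invariant subspace orthogonal to them. It is spanned by eigenfunctions of $L_{g_0}$, and hence lies in $F_d\otimes\CC$ for some $d$. Taking real or imaginary parts shows that $c\in Z_d$. By Baire's theorem, it remains to show that $Z_d$ has empty interior.

Let $u\in F_d$ be a unit vector. If $b\geq0$ is non-zero and supported in $\{du\neq0\}$, then $\langle L^bu,u\rangle>0$. Using such functions with disjoint supports, we see that the linear map $b\mapsto L^bu \bmod F_d$ has infinite rank. By compactness there is a finite-dimensional subspace $A\subset C^\infty(M)$ on which this map has rank at least $d$ for every unit vector $u\in F_d$. Given $c$, consider
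\[
\{(b,u)\in A\times F_d:\ \|u\|_{L^2}=1,\ L^{c+b}u\in F_d\}.
\]
This is a real algebraic set. Its fibre over each $u$ is empty or an affine subspace of $A$ of codimension at least $d$, and $u$ ranges over a sphere of dimension $d-1$. So its dimension is less than $\dim A$, and its projection to $A$ has empty interior. Thus $c+b\notin Z_d$ for arbitrarily small $b$.
\end{proof}

\section{Future research}\label{s:future}

We have shown that the absence of a common invariant measure, which is a generic condition, forces exponential acceleration of classical and quantum particles when the switching times are noisy. Our lower bounds on the rate come from compactness. It would be interesting to make them explicit, and to decide whether $j^{-1}\log|p_j|$ converges.

The discontinuity of the driving matters. For a metric that varies smoothly in time, adiabatic invariants are expected to prevent exponential growth whenever the frozen flows are ergodic (see \cite{GRT14}). The conjectures of \cite{GRT14,PT15} for smooth driving will therefore require further ideas.

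Finally, Theorem \ref{t:classical}(ii) needs only an exponentially small amount of noise, but our proof gives nothing when there is none. By \eqref{e:flows}, a small relative change in the energy of a fast particle has the same effect as a change in the holding time. This suggests that the initial condition can replace the noise.

\begin{conjecture}
Assume \textbf{(B)}, and let $\tau_j=T>0$ for all $j$. Then the proportion of initial conditions in $\{|p|\leq r\}$ whose energy grows exponentially tends to one as $r\to\infty$.
\end{conjecture}

\end{document}
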